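\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}
\def\cB{{\cal B}}\def\cC{{\cal C}}\def\cK{{\cal K}}
\def\cR{{\cal R}}\def\cS{{\cal S}}\def\cU{{\cal U}}
\def\la#1{\langle #1\rangle}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\title{On countable precompact sequential groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Using CH, we construct a precompact group topology on $\Z$ that is
sequential but not Fr\'echet. It has sequential order $2$ and contains a closed
copy of the sequential fan. This answers two questions of A.~Shibakov and shows
that the existence of a countable precompact sequential group that is not
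Fr\'echet is independent of ZFC.

More generally, under CH a countably infinite abelian group admits such a
topology if and only if it has finitely many elements of each finite order.
\end{abstract}

\section{Introduction}
Compact sequential groups are metrizable, and it is natural to ask how much of
this survives when compactness is relaxed. D.~Shakhmatov
\cite[Question~7.5]{Sha} asked whether a countably compact, pseudocompact, or
precompact sequential group must at least be Fr\'echet. Using $\diamondsuit$,
Shakhmatov and A.~Shibakov \cite{SS} built countably compact boolean groups of
every sequential order. Their counterexamples are necessarily uncountable.

The countable case has turned out to be different. M.~Hru\v s\'ak and
U.~A.~Ramos-Garc\'\i a \cite{HRG} showed that, consistently, each countably
infinite abelian group has a nonmetrizable precompact Fr\'echet topology. For
sequential topologies that are not Fr\'echet, however, only obstructions have been
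found. Answering a question from \cite{DGT}, Shibakov \cite{Pre} proved that the
finest precompact topology on a countable group in which a given sequence
converges is sequential only if it is metrizable. He also proved that a countable
precompact sequential group of finite exponent is Fr\'echet, which rules out
boolean examples, and that the restriction on the exponent can be dropped in the
Cohen model. Under the Invariant Ideal Axiom of \cite{HS} all countable precompact
sequential groups are even metrizable.

Question~1 of \cite{Pre} asks whether ZFC proves that every countable precompact
sequential group is Fr\'echet, and singles out the case of $\Z$. Question~2 asks
whether a precompact sequential group, of any size, can contain a closed copy of
the sequential fan $S(\omega)$. A countably compact group cannot, so the examples
of \cite{SS} do not apply. As far as we know, both questions have remained open.

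We answer both. Under CH, every countably infinite abelian group with finitely many
elements of each finite order has a precompact sequential group topology of
sequential order $2$ with a closed copy of $S(\omega)$ (Example~\ref{main}). The
algebraic condition is necessary (Proposition~\ref{nec}), and by the result on
the Cohen model so is some assumption beyond ZFC.

The scheme of the construction is taken from Shibakov's paper \cite{Large}.
A $k_\omega$ group topology is made coarser $\omega_1$ times by adding convergent
sequences, while a growing countable family of open sets is kept open and a
witness to the pathology is kept intact. Related CH constructions go back to
\cite{CH}, and topologies determined by sequences to \cite{PZ}.

Here the open sets must come from characters, and this causes a new difficulty. A
set that is closed in the current $k_\omega$ topology need not be separated from
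$0$ by finitely many continuous characters. We are then obliged to add convergent
sequences that impose linear relations on the points of the fan. Each subset of
the fan that meets every spine in a finite set must nevertheless remain separated
from $0$ by finitely many characters, also after infinitely many such steps. We
keep the relations so sparse that seven characters always suffice.

Section~\ref{frames} deals with the sequences that impose no relations on the fan,
and Sections~\ref{sparse} and~\ref{approx} with the others.

\section{Definitions and terminology}
Topological groups are assumed to be Hausdorff. For a subset $A$ of a space, $[A]'$
is the set of limits of convergent sequences of points of $A$, and $[A]''=[[A]']'$.
The space is {\it sequential\/} if $[A]'=A$ implies that $A$ is closed, and
{\it Fr\'echet\/} if always $[A]'=\overline A$. It has {\it sequential order $2$\/}
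if it is not Fr\'echet and always $[A]''=\overline A$. A group is
{\it precompact\/} if it is a subgroup of a compact group.

Let $\T=\R/\Z$. We write $|t|$ for the distance from $t\in\T$ to $0$, and for the
maximum of these distances over the coordinates when $t\in\T^n$. For an abelian
group $G$, let $G^*$ be the compact group of all homomorphisms ({\it characters})
$G\to\T$. For $\Gamma\subseteq G^*$ let $\tau(\Gamma)$ be the coarsest topology in
which the members of $\Gamma$ are continuous. If $\Gamma$ separates points, this is
a precompact group topology, metrizable when $\Gamma$ is countable, and all
precompact group topologies on $G$ have this form. A finite set $\Phi$ of characters
is treated as a homomorphism into a finite power of $\T$.

Put $G[m]=\{g\in G:mg=0\}$. The group $G$ is {\it almost torsion-free\/} if $G[m]$
is finite for all $m\geq1$. The divisible hull of a countable almost torsion-free
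group is again countable and almost torsion-free, since it has no new elements of
prime order.

The rational vector space with basis $B$ is denoted by $\Q^{(B)}$. The
{\it support\/} of a vector is the set of basis elements that occur in it, and its
{\it coefficients\/} are its nonzero coordinates. `Almost all' means all but finitely
many, and $f(b)\to0$ {\it along\/} $B$ refers to the cofinite filter on $B$. When an
ultrafilter is given, `a.e.' means on a set in the ultrafilter.

\section{Test spaces}
Let $X=\omega\times\omega$ and call the sets $X_i=\{i\}\times\omega$ {\it spines}.
A subset of $X$ is {\it small\/} if it meets every spine in a finite set. Both of
our test spaces have the form $X\cup\{\infty\}$ with the points of $X$ isolated. In
the {\it sequential fan\/} $S(\omega)$ the neighborhoods of $\infty$ are the
complements of small sets. In $D_\omega$ they are the sets that contain $\infty$ and
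almost all spines.

\begin{lemma}\label{test}
Let $G$ be a topological group.
\begin{itemize}
\item[\rm(a)] If $G$ is Fr\'echet, it contains no copy of $S(\omega)$
{\rm(P.~Nyikos \cite{Ny})}.
\item[\rm(b)] If $G$ is countable, sequential and not Fr\'echet, it contains a closed
copy of $S(\omega)$ {\rm(Y.~Tanaka, see \cite[Proposition~2]{HS})}.
\item[\rm(c)] If $G$ contains closed copies of $S(\omega)$ and $D_\omega$, it is not
sequential {\rm(T.~Banakh and L.~Zdomskyy \cite[Lemma~4]{BZ})}.
\end{itemize}
\end{lemma}

The next result is obtained by applying the argument of \cite[Lemma~3]{Pre} to a
closed subgroup.

\begin{proposition}\label{nec}
A countable precompact sequential abelian group that is not Fr\'echet is almost
torsion-free.
\end{proposition}
\begin{proof}
Let $G$ be such a group and suppose $G[m]$ is infinite. This closed subgroup is
sequential and nondiscrete, so it contains a nontrivial sequence $c_k\to0$. Its
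characters have finite range, so it has a base at $0$ of clopen subgroups. Let $G_n$
be the closed subgroup generated by $\{c_k:k\geq n\}$. Every neighborhood of $0$
contains almost all $G_n$. Being countable and without isolated points, $G_n$ is
not countably compact, so it contains an infinite closed discrete set
$C_n\not\ni0$. We may take the $C_n$ pairwise disjoint. Then
$\{0\}\cup\bigcup_nC_n$ is a closed copy of $D_\omega$, contrary to
Lemma~\ref{test}(b) and~(c).
\end{proof}

\section{Free frames}\label{frames}
From now on $H$ is a countable divisible almost torsion-free group. A {\it frame\/}
is a countable, possibly empty, family $\cB$ of pairwise disjoint countably infinite
sets, together with a homomorphism $\pi:\Q^{(\bigcup\cB)}\to H$. Given a family $\cC$
of subsets of $\Q^{(\bigcup\cB)}$, let $\cK(\cC)$ consist of all the sets
$$
F+\sum_{i<n}\bigl(\pi(\lambda_iC_i)\cup\{0\}\bigr),
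$$
where $0\in F\subseteq H$ is finite, $\lambda_i\in\Q$, and $C_i\in\cC$. Subsets of
members of $\cK(\cB)$ are called {\it bounded}. Finite unions, sums and integer
multiples of bounded sets are bounded. If $K$ is bounded and $m\geq1$, then so is
$\{y:my\in K\}$, because $H[m]$ is finite.

Call the frame {\it free\/} if for every finite union $B$ of members of $\cB$, every
$m\geq1$, $\varepsilon>0$, and finite $F\subseteq H$ there is a finite
$B_0\subseteq B$ with the following property. For each function $\varphi:B\to\T$
vanishing on $B_0$ there is a $\chi\in H^*$ such that
$$
|\chi(y)|\leq\varepsilon\ \text{ for }y\in F,\qquad
|\chi\pi(b/m)-\varphi(b)|\leq\varepsilon\ \text{ for }b\in B.
$$
We then say that $B_0$ {\it serves\/} $(B,m,\varepsilon,F)$. Any larger finite subset
of $B$ serves as well. Freeness is an asymptotic form of the
$\varepsilon$-Kronecker property, and the successive corrections used below are
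standard in that subject (see \cite{GH}).

\begin{lemma}\label{transfer}
Let $(\cB,\pi)$ be a free frame and $\varphi$ a character of $\Q^{(\bigcup\cB)}$.
There is a $\chi\in H^*$ such that $\chi\pi(\lambda b)-\varphi(\lambda b)\to0$ along
$B$ for all $B\in\cB$ and $\lambda\in\Q$.
\end{lemma}
\begin{proof}
For $r\geq1$ choose increasing finite unions $B^r$ of members of $\cB$ that cover
$\bigcup\cB$ and increasing finite sets $F_r$ that cover $H$. Put
$\varepsilon_r=2^{-r}/r!$ and let $B_0^r$ serve $(B^r,r!,\varepsilon_r,F_r)$. We may
assume that the $B^r_0$ increase and cover $\bigcup\cB$. Recursively pick
$\psi_r\in H^*$ such that $|\psi_r|\leq\varepsilon_r$ on $F_r\cup\pi(B_0^r/r!)$ and
$$
|(\psi_1+\dots+\psi_r)\pi(b/r!)-\varphi(b/r!)|\leq\varepsilon_r
\quad\text{for }b\in B^r\setminus B^r_0.
$$
The series $\chi=\sum_r\psi_r$ converges pointwise. If $\lambda r!$ is an integer and
$b\in(B^r\cap B_0^{r+1})\setminus B_0^r$, then
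$|\chi\pi(\lambda b)-\varphi(\lambda b)|\leq|\lambda|\sum_{l\geq r}l!\,\varepsilon_l
=|\lambda|2^{1-r}$. Given $B\in\cB$ and $r_0$, almost every $b\in B$ has this form
for some $r\geq r_0$.
\end{proof}

The next lemma says that outside a bounded set, a character can be given any value
by a small perturbation. The averaging step in its proof is D.~Kazhdan's \cite{Ka}.

\begin{lemma}\label{pivot}
Let $(\cB,\pi)$ be a free frame, $K$ a bounded set, and $\varepsilon>0$. There is a
bounded $K'$ such that for all $y\in H\setminus K'$ and $\theta\in\T$ some
$\chi\in H^*$ satisfies $|\chi|\leq\varepsilon$ on $K$ and
$|\chi(y)-\theta|\leq\varepsilon$.
\end{lemma}
\begin{proof}
Choose a finite union $B$ of members of $\cB$, a finite $F\ni0$, and integers
$m,C\geq1$ so that $\sup_K|\chi|\leq C\|\chi\|$ for all $\chi\in H^*$, where
$\|\chi\|$ is the supremum of $|\chi|$ on $F\cup\pi(B/m)$. We first show that for
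each integer $L\geq1$ the set
$$
K_L=\{x\in H:|\chi(x)|\leq L\|\chi\|\text{ for all }\chi\in H^*\}
$$
is bounded.

Put $\eta=1/(100L)$ and let $B_0$ serve $(B,m,\eta,F)$. Let $\Omega$ be the group of
finitely supported functions $B\to\T$ that vanish on $B_0$. For $\varphi\in\Omega$ fix
a character $\chi_\varphi$ given by freeness. Let $x\in K_L$ and put
$f(\varphi)=\chi_\varphi(x)$. Since
$\|\chi_\varphi+\chi_\psi-\chi_{\varphi+\psi}\|\leq3\eta$, the element
$f(\varphi)+f(\psi)-f(\varphi+\psi)$ has a real representative $c(\varphi,\psi)$ of
absolute value at most $3L\eta$. The identity
$$
c(\varphi,\varphi')+c(\varphi+\varphi',\psi)=c(\varphi',\psi)+c(\varphi,\varphi'+\psi)
$$
holds modulo $1$, and hence in $\R$. Apply an invariant mean on the abelian group
$\Omega$ in the variable $\psi$, and let $g(\varphi)$ be the mean of
$c(\varphi,\cdot)$. We get
$c(\varphi,\varphi')=g(\varphi)+g(\varphi')-g(\varphi+\varphi')$. Thus $h=f-g$ is a
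homomorphism $\Omega\to\T$ and $|h-f|\leq3L\eta$.

Now $|h(\varphi)|\leq L\sup|\varphi|+4L\eta<1/4$ whenever $\sup|\varphi|\leq1/(5L)$.
So $h$ is continuous on each coordinate circle, and
$h(\varphi)=\sum_bn_b\varphi(b)$ for some integers $n_b$, $b\in B\setminus B_0$.
Take $\varphi(b)=t\mathop{\rm sign}n_b$ on a finite set and let $t$ grow from $0$ to
$1/(5L)$. This shows that $\sum_b|n_b|\leq2L$. Put
$$
x'=x-\sum_bn_b\pi(b/m),\qquad F_1=F\cup\pi(B_0/m).
$$

Suppose $|\chi|\leq\eta$ on $F_1$ and $|\chi\pi(b/m)|\leq\eta$ for almost all
$b\in B$. Let $\varphi(b)=\chi\pi(b/m)$ at the exceptional $b$ and $\varphi(b)=0$
elsewhere. Then $\varphi\in\Omega$ and $\|\chi-\chi_\varphi\|\leq2\eta$, so
$$
|\chi(x')|\leq|\chi(x)-f(\varphi)|+|f(\varphi)-h(\varphi)|
+\Bigl|h(\varphi)-\sum_bn_b\chi\pi(b/m)\Bigr|\leq7L\eta.
$$
Next suppose only that $\chi$ lies in $O=\{\chi:|\chi|<\eta/2\text{ on }F_1\}$. By
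freeness there is a character $\psi$ with $|\psi|\leq\eta/2$ on $F_1\cup\{x'\}$ and
$|(\chi-\psi)\pi(b/m)|\leq\eta/2$ for almost all $b$. The previous estimate applies
to $\chi-\psi$ and gives $|\chi(x')|<1/10$. By Bessel's inequality for the
characteristic function of the open set $O\subseteq H^*$, only finitely many
$x'\in H$ satisfy this for all $\chi\in O$. As $O$ does not depend on $x$, the set
$K_L$ is bounded.

Finally take integers $n\geq1/\varepsilon$, $M=n!$, and $L\geq2CMn/\varepsilon$, and
put $K'=\{y:My\in K_L\}$. If $y\notin K'$, there is a $\chi$ with
$u=|\chi(My)|>L\|\chi\|$. After multiplying $\chi$ by $\lfloor1/(2u)\rfloor$ we have
$|M\chi(y)|>1/4$ and $\|\chi\|\leq1/(2L)$. By Dirichlet's theorem
$|q\chi(y)|\leq1/n$ for some $1\leq q\leq n$, and $|q\chi(y)|>1/(4M)$ since $q$
divides $M$. So the points $lq\chi(y)$, $0\leq l\leq4M$, go around $\T$ in steps of
length at most $\varepsilon$, while $|lq\chi|\leq4MnC/(2L)\leq\varepsilon$ on $K$.
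\end{proof}

Call a subgroup $P\subseteq H^*$ {\it pure\/} if $m\chi\in P$ and $m\geq1$ imply
$\chi\in P$.

\begin{lemma}\label{roots}
Let $P$ be pure and let $y$ be a function into $H$. If $my\to0$ in $\tau(P)$ along
an ultrafilter, then $y$ converges in $\tau(P)$ along it to a point of $H[m]$.
\end{lemma}
\begin{proof}
The formula $\xi(\chi)=\lim\chi(y)$ defines a character of $P$. If $\chi\in P$
vanishes on $H[m]$, then $\chi=m\chi'$ for some $\chi'\in H^*$. By purity
$\chi'\in P$, so $\xi(\chi)=\lim\chi'(my)=0$. Thus $\xi(\chi)$ depends only on the
restriction of $\chi$ to the finite group $H[m]$, and $\xi$ is the evaluation at a
point of that group.
\end{proof}

\begin{lemma}\label{freestep}
Let $(\cB,\pi)$ be a free frame, $P$ pure, and $\Gamma\subseteq P$ countable. Let
$\cU$ be an ultrafilter on $H$ that converges to $0$ in $\tau(P)$ and contains no
bounded set, and let $A\in\cU$. Then the frame extends to a free frame
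$\cB\cup\{B^+\}$ such that $\pi$ maps $B^+$ injectively into $A\setminus\{0\}$ and
$\chi\pi(\lambda b)\to0$ along $B^+$ for all $\chi\in\Gamma$ and $\lambda\in\Q$.
\end{lemma}
\begin{proof}
Let $B^+=\{b_k:k\geq1\}$ consist of new symbols. Fix increasing bounded sets $K_k$
such that every bounded set lies in one of them. Suppose $\pi$ has been defined on
$\Q b_l$ for $l<k$. Put $K_k^+=K_k\cup\{0\}\cup\{\pi(b_l/m):l<k,\ 1\leq m\leq k\}$,
and let $K_k'$ be given by Lemma~\ref{pivot} for $K_k^+$ and $2^{-k}$. By
Lemma~\ref{roots} we can choose $y(a)$, $a\in H$, so that $k!\,y(a)=a$ and
$y(a)\to0$ along $\cU$. Pick $a\in A$ outside the bounded set
$K_k^+\cup\bigcup_{m\leq k}mK_k'$ so that $|\chi(y(a))|\leq2^{-k}/k!$ for the first
$k$ members $\chi$ of $\Gamma$. Using divisibility, define $\pi$ on $\Q b_k$ with
$\pi(b_k/k!)=y(a)$. Then $\pi(b_k/m)\notin K_k'$ for $m\leq k$, and only freeness
remains to be checked.

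Let $B$ be a finite union of members of $\cB$, and let $m,\varepsilon,F$ be given.
Take $j\geq m$ with $F\cup\pi(B/m)\subseteq K_j$ and $2^{1-j}\leq\varepsilon/2$. Let
$B_0$ serve $(B,m,\varepsilon/2,F\cup\{\pi(b_l/m):l<j\})$. Given
$\varphi:B\cup B^+\to\T$ that vanishes on $B_0\cup\{b_l:l<j\}$, let $\chi_0$ be a
corresponding character for $\varphi|B$. For $k\geq j$ recursively pick $\psi_k$ with
$|\psi_k|\leq2^{-k}$ on $K_k^+$ and
$$
|(\chi_0+\psi_j+\dots+\psi_k)\pi(b_k/m)-\varphi(b_k)|\leq2^{-k}.
$$
The character $\chi_0+\sum_{k\geq j}\psi_k$ shows that $B_0\cup\{b_l:l<j\}$ serves
$(B\cup B^+,m,\varepsilon,F)$.
\end{proof}

\section{Sparse sets}\label{sparse}
Call a subset $Y$ of a rational vector space {\it sparse\/} if $0\notin Y$, every
subspace of dimension $1$ contains at most $2$ points of $Y$, and every subspace of
finite dimension $n\geq2$ contains at most $6(n-1)$ points of $Y$.

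We use a theorem of A.~Horn \cite{Ho}, which is also a special case of \cite{Ed}:
a finite set $Z$ of vectors is a union of $k$ linearly independent sets provided
$|Z'|\leq k\mathop{\rm rank}Z'$ for all $Z'\subseteq Z$.

\begin{lemma}\label{seven}
Let $Y$ be a finite sparse subset of a rational vector space $L$.
\begin{itemize}
\item[\rm(a)] Some homomorphism $\varphi:L\to\T^7$ satisfies $|\varphi(y)|=1/2$ for
all $y\in Y$.
\item[\rm(b)] If $z\in L\setminus(Y\cup\{0\})$, some homomorphism $\varphi:L\to\T^7$
satisfies $|\varphi(z-y)|=1/2$ for all $y\in Y\cup\{0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
A linearly independent set is mapped to $1/2$ by some character. So it suffices to
check Horn's condition with $k=7$, which is clear in~(a). In~(b), suppose
$Z'\subseteq z-(Y\cup\{0\})$ is nonempty. Its rank $n$ is positive, and $z-Z'$ lies
in a subspace of dimension at most $n+1$. Hence $|Z'|\leq6n+1\leq7n$.
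\end{proof}

The following count is modelled on the predimension arguments of E.~Hrushovski
\cite{Hr}.

\begin{lemma}\label{glue}
Let $L=L_1\oplus\dots\oplus L_n$, let each $Y_i\subseteq L_i$ be sparse, and put
$Y=\bigcup_iY_i$.
\begin{itemize}
\item[\rm(a)] The set $Y$ is sparse.
\item[\rm(b)] Let $n\geq2$, $z_i\in L_i\setminus\{0\}$, $v=z_1+\dots+z_n$, and
$M_i=\{\lambda\in\Q:\lambda z_i\in Y_i\}$. If $n=2$, assume that for each
$i\in\{1,2\}$ either $\dim L_i=|Y_i|=1$ or $-M_{3-i}\subseteq M_i$. Then the image of
$Y$ in $L/\Q v$ is sparse.
\end{itemize}
\end{lemma}
\begin{proof}
Work in $L$ for~(a) and in $L/\Q v$ for~(b). Each $L_i$ embeds in this space and is
identified with its image. Consider first~(b) with $n=2$. If $\dim L_i=|Y_i|=1$ for
both $i$, we get at most two nonzero points. If this holds for just one index, say
$2$, the image of $Y$ is $Y_1$. So when $n=2$ in~(b) we may assume $M_1=-M_2$. In
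all the remaining cases, then, $Y\cap L_i=Y_i$.

For a finite dimensional subspace $W$ put $\delta(W)=6\dim W-|W\cap Y|$. We need
$\delta(W)\geq4$ in dimension $1$ and $\delta(W)\geq6$ in higher dimensions. Let
$W_i=W\cap L_i$. The permitted number of points increases with the dimension, so we
may assume $W=\sum_iW_i$. We may also assume that $W\neq W_i$ for all $i$, so at
least two of the $W_i$ are nonzero.

If the sum is direct, $\delta(W)\geq8$. Otherwise we are in case~(b), $z_i\in W_i$
for all $i$, and $\dim W=\sum_i\dim W_i-1$. Thus
$\delta(W)\geq\sum_i\delta(W_i)-6$. For $n\geq3$ this is at least $12-6$. For $n=2$
neither $W_i$ is the line $L_1\cap L_2$, since the other one would then equal $W$.
So both have dimension at least $2$, and again $\delta(W)\geq12-6$.
\end{proof}

\section{$k_\omega$ approximations}\label{approx}
Put $E=\Q^{(X)}$. A {\it relation sequence\/} is an infinite sequence of vectors
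$v_k=\sum_{t<N}\lambda_tx_{k,t}$ in $E$, where $N\geq2$ and the nonzero rationals
$\lambda_t$ do not depend on $k$, and the points $x_{k,t}\in X$ are pairwise distinct
and form a small set.

Let $\cS$ be a finite family of relation sequences. Their terms are called
{\it $\cS$-relations}, and $\la\cS$ is the linear span of these terms. A set
$U\subseteq X$ is {\it $\cS$-closed\/} if it contains the support of every
$\cS$-relation whose support meets $U$. In that case the coordinate projection onto
$\Q^{(U)}$ maps $\la\cS$ into itself. The minimal nonempty $\cS$-closed sets, or
{\it $\cS$-components}, partition $X$, and they split $E/\la\cS$ into a direct sum. A
component is {\it trivial\/} if it is a single point.

A set $U\subseteq X$ is {\it sparse modulo\/} a subspace $V\subseteq E$ if its image
in $E/V$ is sparse. Call $\cS$ {\it thin\/} if the sizes of its components have a
finite bound and almost all components are sparse modulo $\la\cS$. The empty family
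is thin.

Consider a quadruple $p=(\cB,\pi,\cR,\Gamma)$, where $(\cB,\pi)$ is a free frame with
$X\in\cB$, $\cR$ is a countable family of relation sequences, and
$\Gamma\subseteq H^*$ is countable. Let $\cC_p$ consist of the spines, the members of
$\cB\setminus\{X\}$, and the ranges of the members of $\cR$. These are the sequences
that we intend to converge. Put
$$
P_p=\{\chi\in H^*:\chi\pi(\lambda c)\to0\text{ along }C
\text{ for all }C\in\cC_p,\ \lambda\in\Q\}.
$$
This is a pure subgroup of $H^*$. Let $\Gamma^\circ$ be the set of those
$\chi\in\Gamma$ for which $\chi\pi(\lambda x)\to0$ along the whole of $X$, for every
$\lambda\in\Q$. Call $p$ an {\it approximation\/} if the following hold.
\begin{itemize}
\item[(1)] $\Gamma\subseteq P_p$, and $\Gamma^\circ$ separates the points of $H$.
\item[(2)] Every finite subfamily of $\cR$ is contained in a thin finite subfamily
of $\cR$.
\item[(3)] Let $\cS\subseteq\cR$ and $\Lambda\subseteq\Q$ be finite, and let $Y$ be
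$\{0\}$ or $X\cup\{0\}$. Then there are finite sets $\cS'\subseteq\cR$,
$\Phi\subseteq\Gamma$, and $X'\subseteq X$ with this property. If $z\in E$ has
coefficients in $\Lambda$ and is supported in a nontrivial $\cS$-component disjoint
from $X'$, then either $z\in Y+\la{\cS'}$, or $|\Phi\pi(z-y)|\geq1/4$ for all
$y\in Y\setminus X'$.
\end{itemize}
Condition~(2) protects the fan. Condition~(3) will ensure that we never have to add a
relation to which Lemma~\ref{glue} does not apply.

An approximation $q$ {\it extends\/} $p$ if each of its four entries contains the
corresponding entry of $p$. Then $P_q\subseteq P_p$. The union of a countable chain
of approximations is an approximation. So is the result of adding countably many
members of $P_p$ to $\Gamma$.

Let $p$ be an approximation. Each $K\in\cK(\cC_p)$ is compact in $\tau(P_p)$, so
by~(1) the topologies $\tau(P_p)$ and $\tau(\Gamma^\circ)$ agree on $K$ and are
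metrizable there. Let $\tau_p$ be the $k_\omega$ topology determined by these
compact sets: a set is open if its trace on each $K\in\cK(\cC_p)$ is relatively open.
It is translation invariant, finer than $\tau(P_p)$, and agrees with $\tau(P_p)$ on
each $K$.

Suppose $\cS\subseteq\cR$ is thin and $\Lambda\subseteq\Q$ is finite. Up to a renaming
of points there are only finitely many {\it configurations\/} consisting of a
component, the relations supported in it, and a vector supported in it with
coefficients in $\Lambda$. So those of these vectors that lie in $\la\cS$ are
combinations of boundedly many relations with coefficients from one finite set. This
gives the following.
\begin{itemize}
\item[$(*)$] A single member of $\cK(\cC_p)$ contains $\pi(z)$ for all $z\in\la\cS$
that have coefficients in $\Lambda$ and are supported in one $\cS$-component.
\end{itemize}

Call a homomorphism $\varphi:E\to\T^7$ {\it admissible for\/} $\cR$ if it vanishes on
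$\Q c$ for almost all terms $c$ of each spine and of each member of $\cR$. Extend such
a $\varphi$ by zero on the other members of $\cB$ and apply Lemma~\ref{transfer} to
its coordinates. We obtain $\Phi:H\to\T^7$ with
$\Phi\pi(\lambda x)-\varphi(\lambda x)\to0$ along $X$ for each $\lambda$, and with
coordinates in $P_p$. We say that $\Phi$ {\it realizes\/} $\varphi$. Only the freeness
of the frame is needed for this.

\begin{lemma}\label{fan}
Let $p$ be an approximation and let $S\subseteq X$ be small. There is a finite
$\Phi\subseteq P_p$ such that $|\Phi\pi(x)|\geq1/4$ for almost all $x\in S$.
\end{lemma}
\begin{proof}
By~(2), $\cR$ is the union of thin families $\cS_0\subseteq\cS_1\subseteq\cdots$.
Choose finite sets $Z_0\subseteq Z_1\subseteq\cdots$ covering $X$ such that $Z_r$ is
$\cS_{r+1}$-closed, contains all the $\cS_{r+1}$-components that are not sparse, and
contains all the nontrivial ones that meet $X_0\cup\dots\cup X_r$. There are finitely
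many components of either kind.

For $r\geq1$ the set $Z_r\setminus Z_{r-1}$ is a union of $\cS_r$-components that are
sparse modulo $\la{\cS_r}$. For each such component $U$ that meets $S$, use
Lemma~\ref{seven}(a) to define $\varphi:\Q^{(U)}\to\T^7$ so that it vanishes on
$\la{\cS_r}\cap\Q^{(U)}$ and $|\varphi(x)|=1/2$ for $x\in U$. Let $\varphi$ vanish on
$\Q x$ for all other $x\in X$.

An $\cS_i$-relation whose support misses $Z_i$ is supported in an $\cS_r$-component
of $Z_r\setminus Z_{r-1}$ for some $r>i$, so $\varphi$ vanishes on its multiples. If
$x\in X_i$ lies in $Z_r\setminus Z_{r-1}$ with $r>i$, then $\{x\}$ is an
$\cS_r$-component, so $\varphi$ vanishes on $\Q x$ unless $x\in S$. Hence $\varphi$ is
admissible, and any $\Phi$ that realizes it is as required.
\end{proof}

We next show how to add a relation sequence.

\begin{lemma}\label{relstep}
Let $p$ be an approximation, and let $\cS_0\subseteq\cS_1\subseteq\cdots$ be thin
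families with union $\cR$. Let $\la{v_k:k\in\omega}$ be a relation sequence, and let
$U_k$ be the least $\cS_k$-closed set that contains the support of $v_k$. Suppose that
\begin{itemize}
\item[\rm(i)] the sets $U_k$ are pairwise disjoint, and $U_k$ misses
$X_0\cup\dots\cup X_k$;
\item[\rm(ii)] $U_k$ is sparse modulo $\la{\cS_r}+\Q v_k$ whenever $r\leq k$;
\item[\rm(iii)] $\chi\pi(\lambda v_k)\to0$ for all $\chi\in\Gamma$ and
$\lambda\in\Q$.
\end{itemize}
Then some extension of $p$ has a subsequence $\bar v=\la{v_k:k\in I}$ among its
relation sequences.
\end{lemma}
\begin{proof}
For $k\geq r$ let $U_k^r\subseteq U_k$ be the union of the $\cS_r$-components that meet
the support of $v_k$. For a fixed $r$ these sets have bounded size. Whatever infinite
$I$ is chosen, by~(i) the sets $U_k^r$ with $r\leq k\in I$ are components of
$\cS_r\cup\{\bar v\}$, and by~(ii) they are sparse. The other components are finite,
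and almost all of them are $\cS_r$-components that meet the support of no term of
$\bar v$. So $\cS_r\cup\{\bar v\}$ is thin, and~(2) holds for $\cR\cup\{\bar v\}$.
Condition~(1) follows from~(iii).

We now choose $I$ and enlarge $\Gamma$ to obtain~(3). It suffices to treat
$\cS=\cS_r\cup\{\bar v\}$, and since $p$ satisfies~(3), only the components $U^r_k$
need attention. Given $r$, $\Lambda$, and $Y$, the number of vectors supported in
$U_k^r$ with coefficients in $\Lambda$ is bounded in $k$. Arrange these vectors, with
repetitions, in finitely many sequences $\la{z_k:k\geq r}$, where $z_k$ is supported
in $U_k^r$. For each such sequence let $h(k)$ be the least $l\leq k$ with
$$
z_k\in Y+\la{\cS_l}+\Q v_k,
$$
and put $h(k)=k+1$ if there is no such $l$. Altogether this defines countably many
functions $h$. Choose an infinite $I$ on which each of them is eventually constant or
tends to infinity.

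Fix one of the sequences. If $h$ is eventually equal to $l$ on $I$, then
$z_k\in Y+\la{\cS_l\cup\{\bar v\}}$ for almost all $k\in I$. This is the first
alternative in~(3).

Suppose $h\to\infty$ on $I$. Ignoring finitely many $k$, assume $h(k)\geq1$. Then
$z_k\notin Y+V_k$, where $V_k=\la{\cS_{h(k)-1}}+\Q v_k$. By~(ii) and
Lemma~\ref{seven}(b) there is a homomorphism $\varphi_k:\Q^{(U_k)}\to\T^7$ that
vanishes on $V_k\cap\Q^{(U_k)}$ and satisfies
$$
|\varphi_k(z_k-y)|=1/2\quad\text{for all }y\in Y\cap\Q^{(U_k)}.
$$
Split these indices $k\in I$ into finitely many sets $J$ so that
$|\varphi_k(z_k)-\varphi_{k'}(z_{k'})|\leq1/8$ for $k,k'\in J$. Let $\varphi_J$ agree
with $\varphi_k$ on $\Q^{(U_k)}$ for $k\in J$ and vanish on $\Q x$ for all other
$x\in X$. By~(i) and $h\to\infty$, it is admissible for $\cR\cup\{\bar v\}$.

Let $k\in J$ and $y\in Y$. If $y\in U_{k'}$ for some $k'\in J$, then
$|\varphi_J(z_k-y)|\geq|\varphi_{k'}(z_{k'}-y)|-1/8=3/8$. Otherwise $\varphi_J(y)=0$
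and $|\varphi_J(z_k-y)|=1/2$. Let $\Phi_J$ realize $\varphi_J$. The $z_k$ have supports
of bounded size and coefficients in $\Lambda$. So there is a finite $X'\subseteq X$
such that $|\Phi_J\pi(z_k-y)|\geq1/4$ whenever $k\in J$, $U_k^r$ misses $X'$, and
$y\in Y\setminus X'$. This is the second alternative in~(3).

Add to $\Gamma$ the coordinates of all the $\Phi_J$. There are countably many of them,
and they preserve~(1).
\end{proof}

The following dichotomy is the successor step of the construction.

\begin{proposition}\label{step}
Let $p$ be an approximation and $A\subseteq H$. Then $p$ has an extension
$q=(\cB',\pi',\cR',\Gamma')$ such that either $0\notin\overline A$ in
$\tau(\Gamma')$, or $0\in[A]''$ in $\tau_q$.
\end{proposition}
\begin{proof}
If $0\notin\overline A$ in $\tau(P_p)$, add to $\Gamma$ finitely many characters that
witness this. Otherwise fix an ultrafilter $\cU\ni A$ that converges to $0$ in
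$\tau(P_p)$. Below, limits along $\cU$ are taken in $\tau(P_p)$ unless stated
otherwise, and sequential closures in $\tau_p$. We may assume $0\notin[A]''$.

If $\cU$ contains no bounded set, apply Lemma~\ref{freestep}. The new frame
preserves~(1) and does not affect~(2) or~(3), and it provides a sequence in $A$ that
converges to $0$.

Suppose $\cU$ contains a bounded set. Then there are $K\in\cK(\cC_p)$, $N\in\omega$,
and rationals $\lambda_t$ such that a.e.\ $a$ can be written as
$$
a=\kappa(a)+\pi(v(a)),\qquad\kappa(a)\in K,\qquad v(a)=\sum_{t<N}\lambda_tx_t(a),
$$
with $x_t(a)\in X$. Take such a representation with the least $N$. Then the
$\lambda_t$ are nonzero, the $x_t(a)$ are a.e.\ distinct, and each $x_t(a)$ is a.e.\
outside any given spine.

For every $\lambda\in\Q$ we have $\pi(\lambda v(a))\to0$ in $\tau(\Gamma^\circ)$. So
$\kappa(a)\to0$ in $\tau(\Gamma^\circ)$, and hence in $\tau(P_p)$, since the two agree
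on $K$. Therefore $\pi(v(a))\to0$. By Lemma~\ref{roots} each $\pi(\lambda v(a))$ has a
limit, and by~(1) this limit is zero:
\begin{equation}\label{null}
\pi(\lambda v(a))\to0\quad\text{for all }\lambda\in\Q.\tag{4}
\end{equation}

We claim that $N\geq2$. As $K$ is metrizable and $0\notin[A]''$, there is a compact
neighborhood $K_1$ of $0$ in $K$ that misses $[A]'$. Since $\kappa(a)\in K_1$ a.e.,
$N\neq0$. Suppose $N=1$ and put
$$
S=\{x\in X:(K_1+\pi(\lambda_0x))\cap A\neq\varnothing\}.
$$
If $S$ met a spine in an infinite set, a sequence in $A$ would converge to a point of
$K_1$. So $S$ is small. But $x_0(a)\in S$ a.e.\ and $\pi(x_0(a))\to0$ by~\eqref{null},
which contradicts Lemma~\ref{fan}.

Let $\cS_0\subseteq\cS_1\subseteq\cdots$ be thin families with union $\cR$. For each $r$,
the $\cS_r$-components of the points $x_t(a)$ a.e.\ avoid any given finite set. In
particular they are a.e.\ sparse. The configuration formed by these components, their
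relations, and the points $x_t(a)$ is a.e.\ constant. The resulting partition of the
indices $t<N$ into components becomes coarser as $r$ grows. After dropping finitely
many $\cS_r$ we may assume that it does not depend on $r$. It splits $v(a)$ as
$$
v(a)=z_1(a)+\dots+z_n(a),
$$
where for each $r$ the vectors $z_i(a)$ are a.e.\ supported in distinct
$\cS_r$-components. By $(*)$ and the minimality of $N$,
\begin{equation}\label{nonnull}
z_i(a)\notin\la{\cS_r}\quad\text{a.e., for all $i$ and $r$.}\tag{5}
\end{equation}
Let $M_i$ be the a.e.\ constant set of those $\lambda$ for which $\lambda z_i(a)$ is
congruent modulo $\la{\cS_r}$ to a point of its $\cS_r$-component. This set increases
with $r$, and by sparseness it consists of at most two nonzero numbers. Dropping
finitely many $\cS_r$ again, we may assume that $M_i$ does not depend on $r$, and that
the component of $z_i(a)$ is a.e.\ trivial either for all $r$ or for none.

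We check the hypotheses of Lemma~\ref{glue}(b). If $n=1$, then $v(a)$ is supported in
one $\cS_0$-component, which is nontrivial because $N\geq2$. Both alternatives of~(3)
for $Y=\{0\}$ are then excluded, by~\eqref{nonnull} and~\eqref{null}. So $n\geq2$.

Suppose $n=2$, the component of $z_1(a)$ is nontrivial, and $\lambda\in M_2$. Pick $x(a)$
in the $\cS_0$-component of $z_2(a)$ with $\lambda z_2(a)-x(a)\in\la{\cS_0}$. Then
$\pi(\lambda z_2(a)-x(a))$ tends to $0$ in $\tau(\Gamma^\circ)$, and by $(*)$ also in
$\tau(P_p)$. Subtracting~\eqref{null}, we get
$$
\pi(-\lambda z_1(a)-x(a))\to0.
$$
As $x(a)$ a.e.\ avoids any finite set, (3) for $Y=X\cup\{0\}$ gives an $r$ such that
a.e.\ $-\lambda z_1(a)$ is congruent modulo $\la{\cS_r}$ to some $y\in X\cup\{0\}$.
By~\eqref{nonnull} this $y$ is a point of the $\cS_r$-component of $z_1(a)$. Thus
$-M_2\subseteq M_1$. The same holds with the indices exchanged.

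Lemma~\ref{glue}(b) now shows that for each $r$ and a.e.\ $a$, the union of the
$\cS_r$-components that meet the support of $v(a)$ is sparse modulo
$\la{\cS_r}+\Q v(a)$.

Recursively choose $a_k\in A$ for which this holds for all $r\leq k$. Put
$v_k=v(a_k)$ and define $U_k$ as in Lemma~\ref{relstep}. We can make $U_k$ avoid the
earlier $U_l$ and all the $\cS_r$-components, $r\leq k$, that are not sparse. We can
also make it avoid $X_0\cup\dots\cup X_k$, because only finitely many points of these
spines lie in nontrivial $\cS_k$-components. This gives~(i), and with
Lemma~\ref{glue}(a) it gives~(ii). Since $\Gamma$ is countable and $K$ is metrizable,
we can at the same time arrange~(iii), using~\eqref{null}, and $\kappa(a_k)\to0$ in $K$.

Let $q$ and $I$ be given by Lemma~\ref{relstep}. Then $a_k=\kappa(a_k)+\pi(v_k)$,
$k\in I$, converges to $0$ in $\tau_q$.
\end{proof}

\section{Example}
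We can now prove the main result.

\begin{example}[CH]\label{main}
Every countably infinite almost torsion-free abelian group $G$, in particular $\Z$,
has a precompact sequential group topology of sequential order $2$ in which it
contains a closed copy of $S(\omega)$.
\end{example}
\begin{proof}
Let $H$ be the divisible hull of $G$. Choose a countable $\Gamma_0\subseteq H^*$ that
separates the points of $H$ and is such that $G$ is the intersection of the kernels of
some of its members. The group $G$ is infinite and precompact in $\tau(H^*)$, so some
nonprincipal ultrafilter containing $G$ converges to $0$. Apply Lemma~\ref{freestep} to
the empty frame, whose bounded sets are finite, with $P=H^*$, $\Gamma=\Gamma_0$, and
$A=G$. Identify the new set $B^+$ with $X$. Then
$p_0=(\{X\},\pi,\varnothing,\Gamma_0)$ is an approximation, $\pi$ maps $X$ injectively
into $G\setminus\{0\}$, and $\pi(x)\to0$ along $X$ in $\tau(\Gamma_0)$.

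By CH, let $\{A_\alpha:\alpha<\omega_1\}$ list the subsets of $H$ and
$\{S_\alpha:\alpha<\omega_1\}$ the small subsets of $X$. Build an increasing chain of
approximations $p_\alpha$, $\alpha<\omega_1$, taking unions at limit stages. Write
$\Gamma_\alpha$ for the last entry of $p_\alpha$ and $\tau_\alpha$ for
$\tau_{p_\alpha}$. By Proposition~\ref{step} and Lemma~\ref{fan} we can ensure that
\begin{itemize}
\item[(a)] either $0\notin\overline{A_\alpha}$ in $\tau(\Gamma_{\alpha+1})$, or
$0\in[A_\alpha]''$ in $\tau_{\alpha+1}$;
\item[(b)] $0\notin\overline{\pi(S_\alpha)}$ in $\tau(\Gamma_{\alpha+1})$.
\end{itemize}
Put $\Gamma=\bigcup_{\alpha<\omega_1}\Gamma_\alpha$ and $\tau=\tau(\Gamma)$. This is a
precompact group topology on $H$ in which $G$ is closed. By~(1),
$\Gamma\subseteq P_{p_\alpha}$ for every $\alpha$, so $\tau$ is coarser than every
$\tau_\alpha$.

If $0\in\overline{A_\alpha}$ in $\tau$, the first alternative in~(a) fails. So
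$0\in[A_\alpha]''$ in $\tau_{\alpha+1}$, and hence in $\tau$. By translation,
$\overline A=[A]''$ in $\tau$ for all $A\subseteq H$. The same is then true in the
closed subgroup $G$, which is therefore sequential.

The set $\pi(X)\cup\{0\}\subseteq G$ is a convergent sequence with its limit in
$\tau(\Gamma_0)$. So it is closed in $\tau$ and the points of $\pi(X)$ are isolated in
it. Each $\pi(X_i)$ converges to $0$ in $\tau$, while by~(b) the image of a small set
does not accumulate at $0$. Thus $\pi(X)\cup\{0\}$ is a closed copy of $S(\omega)$. By
Lemma~\ref{test}(a), $G$ is not Fr\'echet.
\end{proof}

\begin{remark}
By~(a), $\tau=\bigcap_{\alpha<\omega_1}\tau_\alpha$. So, as in \cite{Large}, the final
topology is the intersection of a decreasing chain of $k_\omega$ topologies. Since
$\Gamma_0$ may include extensions of any countably many characters of $G$, the
topology can be made finer than any given metrizable precompact group topology on $G$.
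\end{remark}

Example~\ref{main} and Proposition~\ref{nec} give a complete description in the
abelian case.

\begin{proposition}[CH]
A countable abelian group admits a precompact sequential group topology that is not
Fr\'echet if and only if it is infinite and almost torsion-free.
\end{proposition}

Shibakov \cite[Theorem~1]{Pre} proved that every countable precompact sequential group
is Fr\'echet after $\omega_2$ Cohen reals are added to a model of CH. Together with
Example~\ref{main} this yields the following.

\begin{proposition}
The statement that every countable precompact sequential group is Fr\'echet is
independent of ZFC. So is its restriction to group topologies on $\Z$.
\end{proposition}

Our construction always produces sequential order $2$, and it uses the countability
of each approximation. This suggests two questions.

\begin{question}
Is it consistent that $\Z$ has a precompact sequential group topology of sequential
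order greater than $2$? Can the order be $\omega_1$?
\end{question}

\begin{question}
Does Martin's Axiom imply the existence of a countable precompact sequential group
that is not Fr\'echet?
\end{question}

\begin{thebibliography}{99}
\bibitem{BZ} T.~Banakh and L.~Zdomskyy, The topological structure of (homogeneous)
spaces and groups with countable cs$^*$-character, {\it Appl. Gen. Topol.} 5 (2004),
25--48.
\bibitem{DGT} D.~Dikranjan, S.~S.~Gabriyelyan, and V.~Tarieladze, Characterizing
sequences for precompact group topologies, arXiv:1206.0587.
\bibitem{Ed} J.~Edmonds, Minimum partition of a matroid into independent subsets,
{\it J. Res. Nat. Bur. Standards} 69B (1965), 67--72.
\bibitem{GH} C.~C.~Graham and K.~E.~Hare, {\it Interpolation and Sidon Sets for Compact
Groups}, Springer, 2013.
\bibitem{Ho} A.~Horn, A characterization of unions of linearly independent sets,
{\it J. London Math. Soc.} 30 (1955), 494--496.
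\bibitem{HRG} M.~Hru\v s\'ak and U.~A.~Ramos-Garc\'\i a, Precompact Fr\'echet topologies
on Abelian groups, {\it Topology Appl.} 159 (2012), 3605--3613.
\bibitem{HS} M.~Hru\v s\'ak and A.~Shibakov, Invariant Ideal Axiom, {\it Forum Math.
Sigma} 10 (2022), e29; arXiv:2204.03079.
\bibitem{Hr} E.~Hrushovski, A new strongly minimal set, {\it Ann. Pure Appl. Logic} 62
(1993), 147--166.
\bibitem{Ka} D.~Kazhdan, On $\varepsilon$-representations, {\it Israel J. Math.} 43
(1982), 315--323.
\bibitem{Ny} P.~J.~Nyikos, Metrizability and the Fr\'echet-Urysohn property in
topological groups, {\it Proc. Amer. Math. Soc.} 83 (1981), 793--801.
\bibitem{PZ} I.~Protasov and E.~Zelenyuk, {\it Topologies on Groups Determined by
Sequences}, VNTL, Lviv, 1999.
\bibitem{Sha} D.~Shakhmatov, Convergence in the presence of algebraic structure, in
{\it Recent Progress in General Topology II}, North-Holland, 2002, 463--484.
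\bibitem{SS} D.~Shakhmatov and A.~Shibakov, Countably compact groups and sequential
order, arXiv:1903.08041.
\bibitem{CH} A.~Shibakov, Examples of sequential topological groups under the continuum
hypothesis, {\it Fund. Math.} 151 (1996), 107--120.
\bibitem{Large} A.~Shibakov, On large sequential groups, arXiv:1604.08874.
\bibitem{Pre} A.~Shibakov, Precompact groups and convergence, arXiv:1903.09236.
\end{thebibliography}
\end{document}
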